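\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{sdef}[sthm]{Definition}
\newtheorem*{nthm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
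\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Depth and codimension of multi-pinched Veronese rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A multi-pinched Veronese ring is generated by a proper subspace of the forms of degree $d$ in $n$ variables. Maddox and Pandey classified the Cohen-Macaulay rings of this kind which omit a single monomial. We allow many omitted generators, not necessarily monomials, in any characteristic. For subspaces without base points and every $3\le s\le n$, we find the least codimension at which depth $s$ is possible; it depends on the least prime factor of $d$. We list the extremal subspaces, decide which give Gorenstein rings, and describe the subspaces of depth at least $s$ in all codimensions below $\binom{s+d-3}{d-1}$. When base points are allowed and the codimension is small, we show that the ring is Cohen-Macaulay exactly when the subspace consists of all forms through a finite scheme whose local Rees algebras are Cohen-Macaulay.
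\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\ldots,x_n]$, let $d\ge2$, and let $V$ be the $d$th Veronese subring of $S$. A subspace $W\subset S_d$ of codimension $r>0$ generates a subring $k[W]\subset V$, which we call a \textbf{multi-pinched Veronese ring}. If $W$ is spanned by monomials, then $k[W]$ is the semigroup ring obtained by discarding $r$ generators of $V$, and $W$ is base point free exactly when no pure power $x_i^d$ is discarded. We take $k$ to be algebraically closed. Depth does not change under field extension, so our numerical bounds and our classification of monomial spaces hold over every field.

Two familiar examples are Macaulay's ring $k[x^4,x^3y,xy^3,y^4]$, which has depth one, and the complete intersection
\[ k[x^2,y^2,xz,yz,z^2]. \]
Completing work of Greco and Martino \cite{GM}, Maddox and Pandey proved the following.

\begin{nthm}[Maddox-Pandey, {\cite[Theorem A]{MP}}]
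Suppose one monomial is discarded. Then $k[W]$ is Cohen-Macaulay if and only if that monomial is a pure power, or $n=2$ and its largest exponent is $d-1$, or $(n,d)=(3,2)$.
\end{nthm}

Thus for $n\ge3$ the displayed ring is the only Cohen-Macaulay example without base points. How many generators must be discarded before such an example appears for other $n$ and $d$, and what do the examples look like? These are cases of \cite[Question 1]{MP}, which asks for all Cohen-Macaulay monomial pinches and goes back to Gr\"obner \cite{Gr}. Schenzel \cite{Sch}, Trung \cite{Tr} and Hoa \cite{Hoa} treated one, two and three discarded monomials respectively, and Trung and Hoa \cite{TH} gave a criterion for testing a given semigroup. In this paper $r$ is unbounded and $W$ need not be monomial.

Section 2 studies the locus where the map defined by $W$ fails to be an isomorphism onto its image. We show that if this locus is large in comparison with $r$, then it comes from a linear subspace which is mapped with degree at least two.

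Section 3 applies this to base point free spaces. Let $q$ be the least prime factor of $d$, and for $s\ge3$ put
\[ c(s,d)=\sum_{1\le j\le d,\ q\nmid j}\binom{s-3+d-j}{s-3}. \]
This counts the monomials of degree $d$ in $x_1,\ldots,x_{s-1}$ in which the exponent of $x_1$ is not divisible by $q$. For example, $c(3,d)=d-d/q$ and $c(s,2)=s-2$.

\begin{theorem}\label{A}
Let $3\le s\le n$, and let $W$ be base point free with $\depth k[W]\ge s$. Then $r\ge c(s,d)$. Equality holds exactly for the spaces which in suitable coordinates are $W=U\oplus(x_s,\ldots,x_n)_d$, with $U$ as follows.
\begin{itemize}
\item For $s=3$: $U=k[g,h]_d$, where $g,h\in k[x_1,x_2]$ are coprime forms of degree $q$.
\item For $s\ge4$: $U=k[g,x_2,\ldots,x_{s-1}]_d$, where $g\in k[x_1,\ldots,x_{s-1}]$ is a form of degree $q$ in which $x_1^q$ occurs.
\end{itemize}
All of these spaces give rings of depth $s$. When $s=n$, these rings are Gorenstein if and only if $d$ is even and $n\equiv1\pmod d$.
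\end{theorem}

In particular, the least codimension of a base point free $W$ with $k[W]$ Cohen-Macaulay is $c(n,d)$, and discarding the monomials counted above attains it. The exception $(3,2)$ of Maddox and Pandey is the only solution of $c(n,d)=1$. We deduce Theorem \ref{A} from a description valid in a wider range.

\begin{theorem}\label{B}
Let $3\le s\le n$, and let $W$ be base point free with $r<\binom{s+d-3}{d-1}$. Put $S'=k[x_1,\ldots,x_{s-1}]$ and $V'=V\cap S'$. Then $\depth k[W]\ge s$ if and only if in suitable coordinates $W=U\oplus(x_s,\ldots,x_n)_d$, where $U\subset S'_d$ satisfies:
\begin{enumerate}
\item[(i)] $US'_{d-1}=S'_{2d-1}$;
\item[(ii)] $V'/k[U]$ is a Cohen-Macaulay $k[U]$-module of dimension $s-1$.
\end{enumerate}
In that case the depth equals $s$. If $d$ is invertible in $k$, then (ii) holds if and only if $k[U]$ is normal.

If $W$ is moreover spanned by monomials, then $\depth k[W]\ge s$ if and only if, after permuting the variables, the set of discarded monomials is
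\[ \Big\{x_1^{a_1}\cdots x_{s-1}^{a_{s-1}}\ \Big|\ \sum a_i=d,\ \sum a_i\alpha_i\ne0\Big\} \]
for some elements $\alpha_1,\ldots,\alpha_{s-1}$ of a finite abelian group $G$ with $dG=0$.
\end{theorem}

As in \cite{MP}, we read the depth from the module $V/k[W]$. For projections from a point, the depth and the linearity of the singular locus were studied by Ahn and Kwak \cite{AK}. Spaces of the form $U\oplus(x_s,\ldots,x_n)_d$, and the product in (i), occur in Vill's estimates for the codimension of $W^2$ \cite{Vill}. The use of zero-sum theorems for monomial projections is due to Colarte, Mezzetti and Mir\'o-Roig \cite{CMM}.

Section 4 allows base points. If $r\le d$, the base scheme of $W$ is finite of length at most $r$, with equality exactly when $W$ consists of all forms of degree $d$ vanishing on it.

\begin{theorem}\label{C}
Let $W$ have base scheme $Z$. Assume either that $n=3$ and $r<d/2$, or that $n\ge4$, $r\le d$ and $(n,d,r)\ne(4,2,2)$. Then $k[W]$ is Cohen-Macaulay if and only if both of the following hold.
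\begin{itemize}
\item $Z$ has length $r$.
\item For each $x\in Z$, the ideal of $Z$ in $\OO_{\PP^{n-1},x}$ has a Cohen-Macaulay Rees algebra.
\end{itemize}
\end{theorem}

For the full degree $d$ part of an ideal and $d$ large, the link with Rees algebras is known from work of Conca, Herzog, Trung and Valla \cite{CHTV} and of H\`a and Trung \cite{HT}. What Theorem \ref{C} adds is that no other subspace can be Cohen-Macaulay, together with an explicit range. Remarks \ref{sharpB} and \ref{sharpC} show that the ranges in Theorems \ref{B} and \ref{C} cannot be enlarged. We do not classify the Cohen-Macaulay rings outside these ranges, and we do not treat $n=2$. Two questions close the paper.

\section{Preliminaries}

In this section we fix an integer $m\ge1$. Let $N(a)$ and $N'(a)$ be the numbers of monomials of degree $a$ in $m+1$ and in $m$ variables; both are zero for $a<0$. For $b\ge2$ put
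\[ \gamma_b(a)=N(a)-\sum_{j\ge0}N'(a-jb)=\sum_{j\ge1,\ b\nmid j}N'(a-j). \]
The first expression shows that $\gamma_b(a)$ is nondecreasing in $b$. The second gives
\begin{equation}\label{numerics}
\gamma_q(d)=c(m+2,d)<N(d-1),\qquad \gamma_2(d)+\gamma_2(d-1)=N(d-1).
\end{equation}
By Noether normalization, a projective variety of dimension $m$ imposes at least $N(a)$ conditions on forms of degree $a$.

\subsection{Linear systems and subfields}

Let $S'=k[x_1,\ldots,x_{m+1}]$ and $F=k(\PP^m)$, and let $k\subset K\subset F$ be a subfield with $e=[F:K]$ finite. We write $\ord_x$ for the multiplicity at a smooth point $x$.

\begin{slem}\label{fold}
Suppose $e\ge2$, and let $U\subset S'_a$ be a nonzero subspace such that all ratios of nonzero elements of $U$ lie in $K$.
\begin{enumerate}
\item We have $\codim U\ge\gamma_2(a)$.
\item Suppose that $a=d$, that $U$ is base point free, and that its ratios generate $K$. Then $e\mid d^m$ and $\codim U\ge\gamma_q(d)$. If $F/K$ is separable, then $\codim U\ge\gamma_e(d)$.
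\end{enumerate}
\end{slem}

\begin{proof}
Let $\ell$ be a linear form dividing a form $g$ of degree $b$, and consider the condition
\begin{equation}\label{star}
\text{every nonzero $f\in U$ equals $g^jh$ for some $j\ge0$ and some $h$ with $\ell\nmid h$.}
\end{equation}
If it holds, filter $U$ by divisibility by powers of $g$. The $j$th quotient embeds in $(S'/\ell)_{a-jb}$, so $\codim U\ge\gamma_b(a)$.

Suppose $F/K$ is not separable, and let $p$ be the characteristic. Then $p\mid e$, and there is a nonzero $K$-derivation $\partial$ of $F$. Fix $0\ne f_0\in U$, and a point $x$ where $\partial$ is regular and nonzero and $f_0(x)\ne0$. Choose an affine coordinate $u$ with $u(x)=0$ and $(\partial u)(x)\ne0$, and let $\ell$ be its homogenization. For $0\ne f\in U$ write $f/f_0=u^jw$, with $w$ a unit along $u=0$. The equation $\partial(u^jw)=0$ forces $p\mid j$. So \eqref{star} holds with $g=\ell^p$, and $\codim U\ge\gamma_p(a)$.

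(1) It remains to treat the separable case. Choose two points $x,y$ in a general fiber of the map from $\PP^m$ to a model of $K$. This map is \'etale at both, so $\ord_xf=\ord_yf$ for $0\ne f\in U$. Take $x$ and $y$ to be the first two coordinate points. A nonzero combination of monomials whose first exponent exceeds their second has $\ord_x<\ord_y$, so it is not in $U$. There are $\gamma_2(a)$ such monomials: when the first two exponents have sum $i$, there are $\lceil i/2\rceil$ choices, which is also the number of odd integers in $[0,i]$.

(2) The space $U$ defines a finite map $\phi$ of degree $e$ from $\PP^m$ to the normalization of its image. The latter carries a line bundle $L$ with $\phi^*L=\OO(d)$, and $U$ consists of pullbacks of sections of $L$. Thus $d^m=e\,L^m$, and all prime factors of $e$ are at least $q$. This settles the inseparable case.

For a hyperplane $H=\{\ell=0\}$, let $g_\ell$ be a form with divisor $\phi^*\phi_*H$. Since $\phi_*\phi^*$ is multiplication by $e$ on Weil divisors, the projection formula gives $\deg g_\ell=e$. If $\phi|_H$ is birational onto its image, then $\phi_*H$ is a prime divisor. As the divisor of each $f\in U$ is a pullback, \eqref{star} then holds with $g=g_\ell$. In the separable case such an $H$ exists: take one that contains exactly one point of a general fiber. Hence $\codim U\ge\gamma_e(d)\ge\gamma_q(d)$.
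\end{proof}

\begin{slem}\label{equality}
In Lemma \ref{fold}(2), suppose $\codim U=\gamma_q(d)$. Then, in suitable coordinates, $U$ is one of the spaces listed in Theorem \ref{A} for $s=m+2$.
\end{slem}

\begin{proof}
If $m=1$, L\"uroth's theorem shows that $\phi$ is given by coprime forms $g,h$ of degree $e$. Then $U\subset k[g,h]_d$, a space of dimension $d/e+1$. So $e=q$ and the two spaces agree.

Let $m\ge2$. In the previous proof \eqref{star} was established with some $b\ge q$. Equality therefore forces $U\to(S'/\ell)_d$ to be onto for some $\ell$, and hence for general $\ell$. So $\phi$ embeds a general hyperplane, and \eqref{star} holds with $g=g_\ell$ for general $\ell$, in any characteristic. Equality now gives $e=q$ and $g^{d/q}\in U$.

We claim that there is a point $o$ such that each general fiber of $\phi$ lies, as a scheme, on a line through $o$. Consider pairs $(x,\xi)$, where $\xi$ is a length two subscheme of a fiber and $x\in\xi$. Choose an irreducible closed $m$-dimensional family of such pairs which dominates $\PP^m$, and let $\Sigma$ be the family of lines spanned by the schemes $\xi$. These lines cover $\PP^m$, and a general hyperplane contains none of them. If $\dim\Sigma=m$, every point would lie on a positive-dimensional closed family of these lines, and every hyperplane would contain one. So $\dim\Sigma=m-1$, and each line of $\Sigma$ contains infinitely many $\xi$.

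The degree of $\phi$ on such a line is thus at least two. It divides $d$, so it is at least $q=e$. Consequently the fiber through a general point $x$ lies on every line of $\Sigma$ through $x$, and there is only one such line. If $m=2$, this says that the curve $\Sigma$ in the dual plane has degree one, which proves the claim. If $m\ge3$, the duals of the lines in $\Sigma$ are $(m-2)$-planes which do not cover the dual space, so they sweep out an irreducible hypersurface. They form a family of divisors on it of dimension at least two, so two general points of the hypersurface lie on one of them. The hypersurface therefore contains its secant lines and is a hyperplane. This again proves the claim.

Take $o=(1:0:\cdots:0)$. By the claim, adjoining the ratios $x_i/x_2$ for $i\ge3$ to $K$ does not lower the degree $e$, so these ratios lie in $K$. Up to a scalar, $g_\ell/g_{\ell'}$ is the norm of $\ell/\ell'$ from $F$ to $K$. Thus $g_{x_3}/g_{x_2}$ is a scalar multiple of $(x_3/x_2)^q$, so $g_{x_2}$ is a scalar multiple of $x_2^q$, and $g/x_2^q\in K$.

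Since $g^{d/q}\in U$, we get $U\subset S'_d\cap x_2^dK$, and Lemma \ref{fold}(2) applied to the larger space gives equality. So $U$ contains $k[g,x_2,\ldots,x_{m+1}]_d$. The form $g$ involves $x_1$ because $\ell\mid g$, so this last space has codimension $\gamma_q(d)$ and equals $U$. Finally $g(o)\ne0$, since $U$ is base point free.
\end{proof}

In the next lemma $u_1,\ldots,u_m$ are affine coordinates on $\PP^m$, and $K=F$ is allowed.

\begin{slem}\label{functional}
Fix $0\ne f_0\in F$, and put $A_a=f_0^{-1}k[u_1,\ldots,u_m]_{\le a}$. For every nonzero $K$-linear map $\tau:F\to K$,
\[ \dim_k(A_d\cap K)\le N'(d)+\dim_k\tau(A_{d-1}). \]
\end{slem}

\begin{proof}
We have $F=K[u_1,\ldots,u_m]$. Fix a monomial order. The standard monomials form a $K$-basis of $F$ which is closed under taking divisors, and any other monomial is a $K$-combination of smaller standard ones. For standard $w$, consider the elements of $A_a$ whose expansions involve no monomial above $w$. Their coefficients at $w$ form a $k$-subspace $G_w(a)\subset K$; call its dimension $g_w(a)$. Then $\sum_wg_w(a)=N(a)$ and $G_1(d)=A_d\cap K$. The inclusions $A_{d-1}\subset A_d$ and $u_iA_{d-1}\subset A_d$ give
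\[ g_w(d-1)\le g_w(d),\qquad g_w(d-1)\le g_{u_iw}(d)\quad\text{if $u_iw$ is standard.} \]

Let $w$ be the least standard monomial with $\tau(w)\ne0$, so that $\dim\tau(A_{d-1})\ge g_w(d-1)$. Choose a chain $1=w_0,w_1,\ldots,w_t=w$ in which each step multiplies by one variable. The two inequalities yield
\[ g_1(d)-g_w(d-1)\le\sum_{i=0}^t\big(g_{w_i}(d)-g_{w_i}(d-1)\big)\le N(d)-N(d-1)=N'(d).\qedhere \]
\end{proof}

\subsection{Key geometric results}

Let $W\subset S_d$ have codimension $r$. Write $P=\PP^{n-1}$, let $P^\circ$ be the complement of the base locus, and let $\phi:P^\circ\to Y=\Proj k[W]$ be the induced morphism.

\begin{sdef}
Let $\eta\in Y$ be a point over a neighborhood of which $\phi$ is finite. Write $(\OO,\mfm,K)$ for its local ring, and put $\tO=(\phi_*\OO_{P^\circ})_\eta$. We call $\eta$ a \textbf{conductor point} if $\OO\ne\tO$. Its \textbf{dimension} is the dimension of its closure.
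\end{sdef}

Given such a point, we fix $f_0\in W$ which does not vanish at $\eta$. Then $f/f_0\in\OO$ for all $f\in W$.

\begin{slem}\label{linear}
Suppose $r<N(d-1)$, and let $\eta$ be a conductor point of dimension $m$. Then the closure of some point of $\phi^{-1}(\eta)$ is a linear subspace of $P$.
\end{slem}

\begin{proof}
Let $D_1,\ldots,D_t$ be these closures, each of dimension $m$, and assume none is linear. In each case below we find a space of forms of degree $d$ and dimension $N(d-1)$ which meets $W$ trivially. This contradicts $r<N(d-1)$.

If $\phi$ is ramified at the generic point of some $D=D_i$, there is a nonzero derivation $\partial:\OO_{P,D}\to k(D)$ which kills $\OO$. We view it as a rational vector field along $D$. This gives the first two cases.

\emph{Case 1: $\partial$ is not tangent to $D$.} Let $x\in D$ be general. Choose affine linear functions $u_1,\ldots,u_m,z$ vanishing at $x$, such that the $u_i$ are local parameters on $D$, while $z$ vanishes on $T_xD$ and $(\partial z)(x)\ne0$. Let $0\ne g\in k[u_1,\ldots,u_m]_{\le d-1}$ have order $\mu$ at $x$. On $D$ we have
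\[ \partial(zg/f_0)=(g/f_0)\,\partial z+z\,\partial(g/f_0). \]
The first term has order $\mu$ at $x$. The second has order at least $\mu+1$, since $z|_D$ has order at least two. So the sum is nonzero, and the degree $d$ homogenization of $zg$ is not in $W$.

\emph{Case 2: $\partial$ is tangent to $D$.} A general linear projection $\pi:D\to\PP^m$ is finite and separable of degree at least two. Let $S'\subset S$ be generated by the linear forms which define it. Choose distinct points $y_1,y_2$ over a general point $b$. As $\pi$ is \'etale at both, we identify their tangent spaces with $T_b\PP^m$, and $\partial$ gives nonzero vectors $v_1,v_2$ there. A general linear form $z$ vanishing at $y_1$ is nonzero at $y_2$, and its initial form $\zeta$ on $D$ at $y_1$ satisfies $\zeta(v_1)\zeta(v_2)\ne0$.

Suppose $zg\in W$ with $0\ne g\in S'_{d-1}$, and let $G$ be the initial form of $g$ at $b$. Taking initial forms in $\partial(zg/f_0)=0$ at $y_1$ and $y_2$ gives
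\[ \partial_{v_1}(\zeta G)=0,\qquad\partial_{v_2}G=0. \]
If $\zeta^a$ is the exact power of $\zeta$ dividing $G$, these equations force $a+1=0$ and $a=0$ in $k$. Hence $zS'_{d-1}\cap W=0$.

\emph{Case 3: $\phi$ is unramified over $\eta$.} Now $\tO/\mfm\tO=\prod k(D_i)$ is a separable $K$-algebra, of dimension at least two by Nakayama's lemma. Put $D=\bigcup D_i$. Then $\phi|_D$ is generically \'etale over the closure of $\eta$, with at least two points in a general fiber. The same is true of a general linear projection $\pi:D\to\PP^m$.

Define $S'$ as in Case 2, put $W'=W\cap S'_d$, and let $\psi$ be the rational map on $\PP^m$ given by $W'$. Since $\dim W'\ge N(d)-r>N'(d)$, every hyperplane of $\PP^m$ lies in the zero set of a nonzero member of $W'$. So no hyperplane dominates the image of $\psi$, and $\psi$ is generically finite onto its image.

Let $\Omega\subset D$ be a general fiber of $\psi\pi$, taken outside the base locus of $W'$. It is a finite set of smooth points of $D$ at which $\pi$ and $\phi|_D$ are \'etale. It is a union of general fibers of $\pi$, and also of general fibers of $\phi|_D$, because $W'\subset W$. Form the bipartite multigraph with vertex set $\pi(\Omega)\sqcup\phi(\Omega)$ and edge set $\Omega$. Every vertex has degree at least two, so there is a cycle. That is, there are distinct $y_1,\ldots,y_{2j}\in\Omega$ with
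\[ \phi(y_{2i-1})=\phi(y_{2i}),\qquad\pi(y_{2i})=\pi(y_{2i+1}), \]
indices being read modulo $2j$.

For a form $h$ which vanishes on no $D_i$, put $\delta(h)=\sum_i(-1)^i\ord_{y_i}(h|_D)$. \'Etale maps preserve multiplicities, so $\delta(h)=0$ if $h\in W$ or $h\in S'$. A general linear form $z$ vanishing at $y_1$ has $\delta(z)=-1$. Hence $\delta(zg)=-1$ for all $0\ne g\in S'_{d-1}$, and $zS'_{d-1}\cap W=0$.
\end{proof}

\begin{sthm}\label{structure}
Suppose $r<N(d-1)$, and let $\eta$ be a conductor point of dimension $m$. Then $\phi^{-1}(\eta)$ consists of the generic point of one $m$-plane $\Lambda$. Moreover, $\mfm$ is also the maximal ideal of $\tO$, and $[k(\Lambda):K]\ge2$.
\end{sthm}

\begin{proof}
Let $\Lambda$ be given by Lemma \ref{linear}, let $J$ be its ideal, and put $F=k(\Lambda)$. Suppose another point over $\eta$ has closure $D$, and choose $z\in J_1$ not vanishing on $D$. If $zg\in W$, then $zg$ vanishes at $\eta$, so $g$ vanishes on $D$. This gives $r\ge N(d-1)$, a contradiction. So $\tO=\OO_{P,\Lambda}$; call its maximal ideal $\mfn$.

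Let $U$ be the restriction of $W$ to $\Lambda$, and let $r'$ be the codimension of $W\cap J_d$ in $J_d$. Then
\begin{equation}\label{split}
r=N(d)-\dim U+r'.
\end{equation}
Suppose $\mfm\to\mfn/\mfn^2$ is not onto. Some nonzero $K$-linear functional $\sigma$ on $\mfn/\mfn^2$ then kills its image. Choose affine coordinates $u_1,\ldots,u_m,z_1,z_2,\ldots$ in which the $z_i$ define $\Lambda$. The $z_i$ span $\mfn/\mfn^2$ over $F$, so for some $z=z_i$ the functional $\tau(h)=\sigma(hz)$ on $F$ is nonzero. If $g\in k[u_1,\ldots,u_m]_{\le d-1}$ and $zg$ homogenizes to an element of $W$, then $zg/f_0\in\mfm$, so $\tau(g/f_0)=0$. In the notation of Lemma \ref{functional} we have $U/f_0\subset A_d\cap K$, and therefore
\[ r'\ge\dim\tau(A_{d-1})\ge\dim U-N'(d). \]
By \eqref{split}, this gives $r\ge N(d-1)$, a contradiction.

Thus $\mfn=\mfm+\mfn^2$. Nakayama's lemma over $\tO$ gives $\mfm\tO=\mfn$, so $\mfn=\mfm+\mfm\mfn$. Nakayama's lemma over $\OO$ then gives $\mfn=\mfm$. Since $\OO\ne\tO$, their residue fields differ.
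\end{proof}

\begin{scor}\label{unique}
If $r<N(d-1)$, there is at most one conductor point of dimension $m$.
\end{scor}

\begin{proof}
Suppose there are two, with planes $\Lambda\ne\Lambda'$. By Lemma \ref{fold}(1), the restriction of $W$ to $\Lambda$ has codimension at least $\gamma_2(d)$. Choose a linear form $z$ vanishing on $\Lambda$ but not on $\Lambda'$. The same lemma applies to the restriction of $\{g\in S_{d-1}\mid zg\in W\}$ to $\Lambda'$, and gives $r'\ge\gamma_2(d-1)$ in \eqref{split}. Then $r\ge N(d-1)$ by \eqref{numerics}.
\end{proof}

\section{The Cohen-Macaulay and Gorenstein properties}

This section proves Theorems \ref{A} and \ref{B}. Throughout, $W$ is base point free, $R=k[W]$, $m=s-2$ and $J=(x_s,\ldots,x_n)$. Note that $N(d-1)=\binom{s+d-3}{d-1}$. The ring $V$ is Cohen-Macaulay and finite over $R$, and $C=V/R$ is nonzero. Local cohomology applied to
\[ 0\longrightarrow R\longrightarrow V\longrightarrow C\longrightarrow0 \]
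gives
\begin{equation}\label{depth}
\depth R=\min(n,\,1+\depth C).
\end{equation}

\begin{slem}\label{generation}
Let $W=U\oplus J_d$ with $U\subset S'_d$. Then $J\cap V\subset R$ if and only if $US'_{d-1}=S'_{2d-1}$. In that case $C\simeq V'/k[U]$.
\end{slem}

\begin{proof}
Grade $R$ by the degree in $x_s,\ldots,x_n$. For $t\ge2$, a monomial of degree $td$ in $J^2$ is the product of a monomial of degree $d$ in $J$ and a monomial of degree $(t-1)d$ in $J$. By induction, it is therefore enough to examine the part of degree one in $x_s,\ldots,x_n$. In $W^t$ this part is $J_1S'_{d-1}U^{t-1}$. It equals $J_1S'_{td-1}$ for all $t$ exactly when it does so for $t=2$. The last statement follows by reducing modulo $J$.
\end{proof}

For monomial spaces we need the following extension of the Erd\H{o}s-Ginzburg-Ziv theorem. Here $D(G)\le|G|$ is the Davenport constant.

\begin{nthm}[Gao, \cite{Gao}]
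Let $G$ be a finite abelian group with $dG=0$ and $|G|\le d$. Every sequence of $d+D(G)-1$ elements of $G$ has a subsequence of length $d$ with sum zero.
\end{nthm}

\begin{proof}[Proof of Theorem \ref{B}]
If (i) and (ii) hold, then $\depth R=s$ by Lemma \ref{generation} and \eqref{depth}. This implication does not use the bound on $r$.

Conversely, suppose $\depth R\ge s$. Then $\depth C\ge m+1$, so every associated prime of $C$ defines a subvariety of $Y$ of dimension at least $m$. The support of $C$ in $Y$ is the set of conductor points. By Corollary \ref{unique} it contains only one subvariety of dimension $m$, and hence none of larger dimension. So $C$ has a single associated prime, given by a conductor point $\eta$ of dimension $m$.

Choose coordinates in which $J$ defines the plane $\Lambda$ of Theorem \ref{structure}. The submodule $(R+(J\cap V))/R$ of $C$ has stalk $\mfn/\mfm=0$ at $\eta$, so it is zero. Thus $J\cap V\subset R$, and $W=U\oplus J_d$ with $U=W\cap S'$. Lemma \ref{generation} and the inequality $\depth C\ge m+1$ give (i) and (ii).

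If (ii) holds, then $V'/k[U]$ is torsion-free, so
\begin{equation}\label{normal}
k[U]=V'\cap\Frac k[U],
\end{equation}
and this ring is normal. For the converse, the rank of $V'$ over $k[U]$ is the degree of the map given by $U$, which divides $d^m$. If $d$ is invertible and $k[U]$ is normal, the trace splits the inclusion $k[U]\subset V'$. Then $V'/k[U]$ is a nonzero direct summand of $V'$, which gives (ii).

Now let $W$ be monomial. If $\depth R\ge s$, the plane $\Lambda$ is unique, hence stable under the torus, so it is a coordinate subspace. Let $G$ be the quotient of $\mathbb Z^{s-1}$ by the lattice generated by the exponents of $U$, and let $\alpha_i$ be the classes of the unit vectors. Then $dG=0$, and \eqref{normal} shows that the discarded monomials are as stated.

Finally, suppose the discarded monomials have the stated form. Subtracting $\alpha_1$ from every $\alpha_i$ and shrinking $G$, we may assume that $\alpha_1=0$ and that the $\alpha_i$ generate $G$. We claim $|G|\le d$. This is a combinatorial statement, so we may check it over $\mathbb C$. There the dual group of $G$ acts faithfully on $\PP^m$ and fixes the ratios of elements of $U$. So the map given by $U$ has degree $e\ge|G|$. If $e>d$, Lemma \ref{fold}(2) would give $r\ge\gamma_e(d)=N(d-1)$. This proves the claim.

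By Gao's theorem, every monomial of $S'$ of degree at least $2d-1$ is divisible by a monomial of $U$. This gives (i). It also shows that $k[U]$ is the whole degree zero part of $V'$ for the $G$-grading with $\deg x_i=\alpha_i$. So $V'/k[U]$ is a direct summand of $V'$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{numerics} we may assume $r<N(d-1)$. Theorem \ref{B} gives $W=U\oplus J_d$, so $r=\codim U$. The map defined by $U$ has degree at least two by Theorem \ref{structure}. Lemma \ref{fold}(2) gives $r\ge c(s,d)$, and Lemma \ref{equality} shows that equality can hold only for the listed spaces.

Conversely, let $U$ be a listed space, and write $U=B_d$ with $B=k[g,h]$ or $B=k[g,x_2,\ldots,x_{s-1}]$. Counting monomials in the generators of $B$ gives $\codim U=c(s,d)$. Since $q\mid d$, every such monomial of degree at least $d$ is divisible by one of degree $d$. Thus $k[U]=B\cap V$. The ring $S'$ is free over $B$ on a homogeneous basis containing $1$. So $V'/k[U]$ is a direct summand of $V'$, and (ii) holds.

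The basis elements have degree at most $2q-2$ if $s=3$, and at most $q-1$ if $s\ge4$. In the first case all degrees in $B$ are multiples of $q$. In both cases, then, the nonzero coefficients in $B$ of a form of degree $2d-1$ have degree at least $d$. This gives (i), and so $\depth R=s$.

Now let $s=n$. The conductor $\mfc=\Hom_R(V,R)$ is the annihilator of $C$, so
\[ \mfc=J\cap V=\bigoplus_t x_nS_{td-1},\qquad\text{while}\qquad\omega_V=\bigoplus_tS_{td-n}. \]
Here we use that canonical modules commute with taking Veronese subrings \cite{GW}. If $R$ is Gorenstein, these two modules are isomorphic up to a shift. Comparing the dimensions of their lowest nonzero pieces gives $n\equiv1\pmod d$. Also $\Ext^1_R(C,R)\simeq R/\mfc$, so by duality $C$ has length one at the height one prime $\mfc$. This length is the rank $q-1$ of $V'/k[U]$. Hence $d$ is even.

Conversely, let $q=2$ and $n\equiv1\pmod d$. If $n=3$, then $d=2$, and the pencil $U$ contains a square, which we take to be $x_2^2$. So for every $n$ we have $U=k[g,x_2,\ldots,x_{n-1}]_d$. Put $B'=k[g,x_2,\ldots,x_n]$, so that $S=B'\oplus B'x_1$. By Lemma \ref{generation}, $R$ is the $d$th Veronese subring of
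\[ Q=B'+x_nS=B'\oplus B'x_1x_n. \]
The ring $Q$ is a hypersurface, with $n-1$ generators of degree one, two of degree two, and a relation of degree four. So $\omega_Q=Q(1-n)$. Since $d\mid n-1$, the module $\omega_R$ is free.
\end{proof}

\begin{srmk}
For $g=x_1^2$, the ring $Q$ is a polynomial extension of the Whitney umbrella. The complete intersection in the introduction is thus the first member of an infinite family of Gorenstein Veronese subrings of these umbrellas.
\end{srmk}

\begin{srmk}\label{sharpB}
Theorem \ref{B} fails for $s=n$, $d\ge3$ and $r=\binom{n+d-3}{d-1}$. Discard the monomials in which $x_n$ has exponent one. Every integer in $[0,td]$ other than $1$ is a sum of $t$ elements of $\{0,2,3,\ldots,d\}$, so $C=\bigoplus_tx_nS'_{td-1}$. This module has depth $n-1$, so $R$ is Cohen-Macaulay. However, $W$ does not contain $zS_{d-1}$ for any nonzero linear form $z$.
\end{srmk}

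\section{Multi-pinched Veronese rings with base points}

This section proves Theorem \ref{C}; we assume $n\ge3$. For a finite scheme $Z\subset P$, let $I$ be its saturated ideal, $\II$ its ideal sheaf, and $X$ the blow-up of $P$ along $Z$.

The Hilbert function of $Z$ increases strictly until it reaches the length $\lambda$. Hence $\reg I\le\lambda$, and $\reg I\le\lambda-1$ unless $Z$ lies on a line. In particular, schemes of length at most $d+1$ impose independent conditions on $S_d$. This justifies the statement about base schemes made before Theorem \ref{C}. If $\reg I\le d-1$, then $I_d=S_1I_{d-1}$ embeds $X$ in projective space. We also use the following bound.

\begin{nthm}[Conca-Herzog, {\cite[Theorem 2.5]{CH}}]
If $I$ is a homogeneous ideal with $\dim S/I\le1$, then $\reg(IM)\le\reg I+\reg M$ for every finitely generated graded $S$-module $M$.
\end{nthm}

We begin with the spaces $W=I_d$.

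\begin{sthm}\label{rees}
Let $Z$ have length $r\le d$, with $r<d$ if $n=3$. Then $R=k[I_d]$ is Cohen-Macaulay if and only if the Rees algebra of $\II_x$ is Cohen-Macaulay for every $x\in Z$.
\end{sthm}

\begin{proof}
Let $T=\Spec_P\bigoplus_{t\ge0}\II^t(td)$. This is a closed subscheme of $P\times\Spec R$, and it is Cohen-Macaulay exactly when the Rees algebras are. Since $\reg I^t\le td$, we have $H^0(T,\OO_T)=R$ and $H^i(T,\OO_T)=0$ for $i>0$. Grothendieck duality for $T\to\Spec R$ gives
\begin{equation}\label{duality}
\mathbf R\Gamma(T,\omega_T^\bullet)\simeq\omega_R^\bullet.
\end{equation}
We claim that the canonical sheaf satisfies $H^i(T,\omega_T)=0$ for $i>0$.

Over $P\setminus Z$ the scheme $T$ is a line bundle, and $\omega_T$ is torsion-free. So the pushforward of $\omega_T$ to $P$ is $\bigoplus_{t\ge1}\mfb_t(td-n)$, where the $\mfb_t$ are ideal sheaves which are trivial off $Z$ and satisfy $\II\mfb_t\subset\mfb_{t+1}$. The claim follows at once for $i\ge2$. For $i=1$ we need lower bounds for the $\mfb_t$.

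Fix $x\in Z$, with maximal ideal $\mfm_x=(y_1,\ldots,y_{n-1})$, and put $\theta=dy_1\wedge\cdots\wedge dy_{n-1}$. The sheaf $\omega_T$ contains the rational $n$-forms which are regular in codimension one on the normalization of $T$. Off its zero section, $T$ is a $\mathbb G_m$-bundle over $X$. Testing the form $h\,\theta\wedge w^{t-1}dw$, where $w$ is the Rees variable, we find that $h\in\OO_{P,x}$ lies in $(\mfb_t)_x$ provided
\[ v(h)+v(\theta)\ge t\,v(\II_x) \]
for the valuation $v$ of every prime divisor over $x$ on the normalization of $X$. The form $\theta/(y_1\cdots y_{n-1})$ has at most a simple pole along such a divisor, so $v(\theta)\ge\sum v(y_i)-1$. This has two consequences.
\begin{enumerate}
\item[(a)] If $\II_x$ contains $y_1,\ldots,y_c$ with $c\le n-2$, then $(\mfb_t)_x$ is the unit ideal for $1\le t\le c$.
\item[(b)] We have $(\mfb_1)_x\supset(\II_x:\mfm_x^{n-2})$.
\end{enumerate}

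Suppose $n\ge d+2$, and put $c=n-d$. Since $r\le d$, the ideal $I$ contains $c$ independent linear forms. By (a), $\mfb_t=\OO_P$ for $t\le c$, and $\mfb_t\supset\II^{t-c}$ for $t>c$. Moreover $\reg I^{t-c}\le(t-c)d\le td-n+1$. Hence $H^1(\mfb_t(td-n))=0$.

Suppose $n\le d+1$. We show that $\mfb_1$ has colength at most $d-n+1$. For $n=3$ this follows from (b) and $r<d$. Let $n\ge4$. By (a), only points with $\II_x\subset\mfm_x^2$ contribute. At such a point $A=\OO_{P,x}/\II_x$ has length at least $n$, and the ideals $(0:_A\mfm_x^j)$ increase strictly until they equal $A$. The ideal $(0:_A\mfm_x^2)$ has length at least three. This is clear if the socle has length at least two; otherwise $A$ is Gorenstein and the length is $n$. Thus $(0:_A\mfm_x^{n-2})$ has length at least $n-1$, and (b) gives the required bound.

The saturated ideal of $\mfb_1$ is therefore $(d-n+1)$-regular, and its product with $I^{t-1}$ is $(td-n+1)$-regular. As $\mfb_t\supset\II^{t-1}\mfb_1$, we again get $H^1(\mfb_t(td-n))=0$. This proves the claim.

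If $T$ is Cohen-Macaulay, the claim and \eqref{duality} show that $R$ is. Conversely, let $R$ be Cohen-Macaulay. If $Z$ lies on a line, it is a complete intersection, and its Rees algebras are Cohen-Macaulay. Otherwise $\reg I\le d-1$, so $X\simeq\Proj R$ is Cohen-Macaulay. Then $T$ is Cohen-Macaulay outside the finite set $Z$ in its zero section, so the cohomology sheaves of $\omega_T^\bullet$ other than $\omega_T$ have finite support. Together with the claim, this shows that no cohomology sheaf of $\omega_T^\bullet$ has higher cohomology. By \eqref{duality}, those other than $\omega_T$ have no global sections, so they vanish. Thus $T$ is Cohen-Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $m=n-2$. The hypotheses imply $r\le d$ and $r<\gamma_2(d)$. Indeed, $\gamma_2(d)=\lceil d/2\rceil$ for $n=3$, while for $n\ge4$ we have $\gamma_2(d)\ge d$, with equality only if $(n,d)=(4,2)$.

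By Theorem \ref{rees}, it suffices to reach a contradiction when $R=k[W]$ is Cohen-Macaulay and $Z$ has length at most $r-1$. In that case $\reg I\le d-1$, so $L=\II\OO_X(d)$ is very ample. Since $W$ generates $L$, the map $\phi$ extends to a finite morphism $X\to Y$.

\emph{Step 1: no hypersurface $D\subset P$ is mapped into $\phi(E_x)$, where $E_x$ is the fiber of $X$ over a point $x\in Z$.} The forms of $W$ which lie locally in $\mfm_x\II_x$ vanish on $E_x$ as sections of $L$, so they would vanish on $D$. An ideal of colength $\lambda$ in $\OO_{P,x}$ needs at most $(n-2)\lambda+1$ generators, since passing to a subideal of colength one adds at most $n-2$ generators. So these forms have codimension at most
\[ r+(n-2)(r-1)+1=(n-1)(r-1)+2 \]
in $S_d$. This is less than $N(d)$, which is impossible for forms vanishing on $D$. Indeed, for $n=3$ it equals $2r<d+1$. For $n\ge4$, counting monomials with at most two variables gives $N(d)\ge(n-1)(d-1)+3$.

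\emph{Step 2: $\phi$ restricts to an open immersion of $P^\circ$ in $Y$.} Let $\eta$ be the image of the generic point of a hypersurface. By Step 1, $P^\circ\to Y$ is finite over a neighborhood of $\eta$. If $\eta$ were a conductor point, Theorem \ref{structure} and Lemma \ref{fold}(1) would give $r\ge\gamma_2(d)$. So $\OO=\tO$ at every such $\eta$. In particular $\phi$ is birational, and the normalization $\widetilde X$ of $X$ is also that of $Y$. Since $Y$ satisfies $(S_2)$, so does the conductor $\mathcal Hom_Y(\OO_{\widetilde X},\OO_Y)$. Its zero set in $\widetilde X$ is therefore a union of divisors. None of these meets $P^\circ$, which proves the assertion.

\emph{Step 3: $X\simeq Y$.} Let $H$ be a hyperplane disjoint from $Z$. By Step 2 we may regard $H$ as a Cartier divisor on $Y$, with normal bundle $\OO_H(1)$. Since $\depth R\ge3$, we have $H^1(Y,\OO_Y)=0$. So
\[ 0\longrightarrow k\longrightarrow H^0(Y,\OO_Y(H))\longrightarrow H^0(H,\OO_H(1))\longrightarrow0 \]
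is exact. It follows that $\OO_Y(H)$ is globally generated, with an $n$-dimensional space of sections. On $P^\circ$ these sections are the linear forms. They define a morphism $Y\to P$ which inverts $\phi$ on $P^\circ$. As $X$ is the closure of the graph of $\phi|_{P^\circ}$ in $P\times Y$, we obtain $X\simeq Y$.

Since $\depth R\ge2$, we now have $W=H^0(Y,\OO_Y(1))=H^0(X,L)\supset I_d$. But $I_d$ has codimension at most $r-1$, a contradiction.
\end{proof}

For $r=1$ and $n\ge3$, Theorems \ref{A} and \ref{rees} recover the classification of Maddox and Pandey and extend it to all hyperplanes $W\subset S_d$.

\begin{srmk}\label{sharpC}
Each numerical restriction in Theorem \ref{C} is needed. For $r=d+1$, the space $W=(x_3,\ldots,x_n)_d$ has a line as its base scheme. Its ring is normal, being spanned by the monomials of degree $td$ in $(x_3,\ldots,x_n)^t$ for $t\ge0$, so it is Cohen-Macaulay by Hochster's theorem \cite{Hoc}. For $(n,d,r)=(4,2,2)$, and for $n=3$ with $r=d/2$, Theorem \ref{A} gives Cohen-Macaulay examples with $Z$ empty.

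For $n=3$ and $d$ odd, discard the $(d+1)/2$ monomials $x_1^ax_2^{d-a}$ with $a$ odd. Then $Z$ is one reduced point, and $k[I_d]$ is Cohen-Macaulay. The product of a discarded monomial other than $x_1^d$ and a generator divisible by $x_3$ can be rewritten as a product of two generators by exchanging one pair of variables. So $R$ contains every monomial of $k[I_d]$ divisible by $x_3$. The module $k[I_d]/R$ is then the part of the $(d-1)$st Veronese subring of $k[x_1,x_2]$ which is odd in $x_1$. It has depth two, so $R$ is Cohen-Macaulay although $Z$ has length less than $r$.
\end{srmk}

Two problems are left open by these results.

\begin{question}
In the range of Theorem \ref{B}, does (ii) imply (i)? For monomial spaces it does, by Gao's theorem. A positive answer in general would be a version of that theorem for finite covers by projective space.
\end{question}

\begin{question}
For $n=3$ and $d/2\le r\le d$, base points and non-birational maps on lines can occur together, as in Remark \ref{sharpC}. Do these two constructions account for all Cohen-Macaulay rings $k[W]$ with $r<d$?
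\end{question}

\end{document}
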